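# A short proof of the hallucination-rate hierarchy in language generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panigrahi, Wei and Zhang proved that language generation in the limit has a strict hierarchy at every hallucination rate and every breadth, whether or not the generator may repeat its outputs. We prove all of these hierarchy theorems with one construction, a two-rule generator and two short lower bounds. Our statement is also stronger: the same collection works with and without repetitions.

## 1. Introduction

### The model

We use the definitions of [PWZ], which build on [KM] and [KW1]. Write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

The *universe* $U$ is a countably infinite set of strings, listed in a fixed order. A *language* is an infinite subset of $U$, and a *collection* $\mathcal C$ is a set of languages. In a *run*, an adversary picks $K\in\mathcal C$ and shows every string of $K$ exactly once, in an order $x_1,x_2,\dots$ of its choice. In round $t$, a *generator* sees $x_1,\dots,x_t$ and outputs a string $z_t\notin\{x_1,\dots,x_t\}$. Generators are deterministic. A generator is *repetition-free* if its outputs are always distinct.

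The output $z_t$ is an *error* if $z_t\notin K$. Let $e_t$ be the number of errors in the first $t$ rounds. The *hallucination rate* of the run is
$$R=\limsup_{t\to\infty} e_t/t .$$
Let $f(N)$ count how many of the first $N$ strings of $K$, in the order of $U$, are ever output. The *lower* and *upper density* of the run are $\liminf f(N)/N$ and $\limsup f(N)/N$. They measure the breadth of generation.

A collection is *$\beta$-generatable* if some generator has $R\le\beta$ on every run. It is $\beta$-generatable *with lower (upper) density $\alpha$* if such a generator also has lower (upper) density at least $\alpha$ on every run.

### Previous results

Kleinberg and Mullainathan [KM] showed that every countable collection can be generated with finitely many errors. Kleinberg and Wei [KW2] showed that this can be done with the optimal lower density $1/2$. For uncountable collections, the main result of Panigrahi, Wei and Zhang is the following.

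**Hierarchy theorem** [PWZ, Theorems 1.5 and 1.7]. *Let $\alpha\in[0,1/2]$ and $\beta\in(0,1]$. There is a collection that is $\beta$-generatable with lower density $\alpha$, is not $\beta'$-generatable for any $\beta'<\beta$, and is not generatable at any rate with upper density $\alpha'>\alpha$. The same statement holds when generators must be repetition-free.*

Theorems 1.2 and 1.6 of [PWZ] are the corresponding statements about the rate alone.

To my knowledge, the only existing proof of these four theorems is the original one, which takes thirteen lemmas. With repetitions, it uses two tree constructions tuned to rational approximations of $\beta$. Without repetitions, it uses three gadget collections, adaptive adversaries with reserved clean-up rounds, a case split at $\beta=1/2$, a product lemma, and two interleavings of ordered universes.

Vanishing error rates are also studied in [GMDT] and [SBC]. Li, Raman and Tewari [LRT] realize essentially arbitrary worst-case finite-horizon mistake bounds, up to rescaling of time. That is a different criterion, and it does not give the hierarchy above.

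### What is new

**Theorem 1.** *For all $\alpha\in[0,1/2]$ and $\beta\in[0,1]$ there is a collection $\mathcal C_{\alpha,\beta}$ on which:*

- **(a)** *some repetition-free generator has rate at most $\beta$ and lower density at least $\alpha$ on every run;*
- **(b)** *every generator has a run with upper density at most $\alpha$;*
- **(c)** *every generator has a run with rate at least $\beta$.*

The generator in (a) never repeats, while (b) and (c) apply to generators that may repeat. So Theorem 1 implies Theorems 1.2, 1.5, 1.6 and 1.7 of [PWZ] over their full parameter ranges. It does so with a single collection, whereas [PWZ] use different collections for the two models.

The proof uses only two outside facts: the strong law of large numbers for coin flips, and Fatou's lemma.

Two ideas make it short. First, rate counts rounds, while density counts positions in $K$. The rate can therefore be set by a part of $K$ that is too sparse to affect the density. Second, we define the collection by an asymptotic condition that a random language satisfies almost surely. The lower bound on the rate then needs no adaptive adversary.

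Some ingredients are borrowed from [PWZ]. Their proof of Theorem 1.5 uses bins from which each language takes one string. Their Lemma 4.4 uses pairs of strings, with a generator that either completes a pair or guesses a new one. Averaging over a random input is a standard method, as in Yao's principle [Y].

## 2. The construction

Put $\rho=\alpha/(1-\alpha)\in[0,1]$. Fix a set $P\subseteq\mathbb N$ of natural density $\rho$ that contains $2,4,8,\dots$ and has infinite complement. For example, start with $\{i:\lfloor\rho i\rfloor>\lfloor\rho(i-1)\rfloor\}$, add $2,4,8,\dots$, and remove $3,9,27,\dots$.

Call each $i\in\mathbb N$ a *slot*. Slots in $P$ are *double*, and the double slots $2,4,8,\dots$ are *special*. Let $w_i=2$ if $i$ is double and $w_i=1$ otherwise. The universe is
$$U=\{(i,a,b): i\in\mathbb N,\ a\in[2i],\ b\in[w_i]\},$$
ordered lexicographically. Each string has finitely many predecessors, so after renaming this is any prescribed ordered universe.

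The string $(i,a,b)$ lies in slot $i$ and has *colour* $a$. In a double slot, $(i,a,1)$ and $(i,a,2)$ are *twins*.

A *colouring* $c$ picks a colour $c_i\in[2i]$ for each slot $i$. It defines the language
$$K_c=\{(i,c_i,b): i\in\mathbb N,\ b\in[w_i]\}.$$
Our collection requires colour 1 on all but a $\beta$-fraction of the special slots:
$$\mathcal C_{\alpha,\beta}=\Big\{K_c:\ \limsup_{t\to\infty}\frac{|\{j\in[t]: c_{2^j}\ne1\}|}{t}\le\beta\Big\}.$$

Let $p_n=|P\cap[n]|$. The first $n$ slots hold exactly the first $n+p_n$ strings of any $K_c$, and
$$\frac{p_n}{n+p_n}\longrightarrow\frac{\rho}{1+\rho}=\alpha. \tag{1}$$
Consecutive values of $n+p_n$ differ by at most 2. Hence the lower and upper density of a run may be computed along $N=n+p_n$.

## 3. Proof of Theorem 1

### (a) The generator

Call a string *used* once it has been shown or output. Call a slot *open* once it contains a used string. On receiving $x_t$, the generator acts as follows.

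1. If $x_t$ has an unused twin, output that twin.
2. Otherwise, *guess* $(2^j,1,1)$, where $2^j$ is the least special slot that is not open.

Both rules output an unused string, so the generator is legal and repetition-free. Consider any run on any $K_c\in\mathcal C_{\alpha,\beta}$.

*Rate.* Each round opens at most one double slot. Indeed, if $x_t$ opens a double slot, then its twin is unused, so $z_t$ lies in the same slot. Otherwise only $z_t$ can open one.

After a guess in slot $2^j$, the $j$ double slots $2,4,\dots,2^j$ are all open. So every guess in the first $t$ rounds has $j\le t$. No slot is guessed twice, a guess in slot $2^j$ is an error only if $c_{2^j}\neq1$, and rule 1 never errs. Therefore
$$e_t\le|\{j\in[t]:c_{2^j}\ne1\}|, \tag{2}$$
and $R\le\beta$.

*Density.* When the first of two twins in $K_c$ is shown, the other has either been output already or is output now. Hence $f(n+p_n)\ge p_n$. By (1), the lower density is at least $\alpha$. ∎

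### (b) The bound on density

Fix a generator. The adversary shows $K_c$ slot by slot in the order $1,2,3,\dots$, choosing $c_i$ when it reaches slot $i$. If $i$ is special, it takes $c_i=1$. Otherwise it takes a colour that no earlier output has. This is possible because there are $2i$ colours and at most $2i-2$ earlier outputs. All special slots have colour 1, so $K_c\in\mathcal C_{\alpha,\beta}$.

The first string shown from a non-special slot is never output. It was not output earlier, by the choice of colour, and it may not be output once shown. So a non-special slot $i$ contributes at most $w_i-1$ to $f$, and a special slot at most $w_i$. There are at most $\log_2 n$ special slots in $[n]$, so
$$f(n+p_n)\le p_n+\log_2 n .$$
By (1), the upper density is at most $\alpha$. ∎

### (c) The bound on rate

Fix a generator. List all the slots so that the double ones occupy places $1,4,9,16,\dots$. This is possible because $P$ and its complement are infinite. The adversary shows $K_c$ slot by slot in this order, taking $b=1$ before $b=2$.

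Which slot is shown in which round does not depend on $c$. Say that a round *finishes* a slot if it shows the last string of $K_c$ in that slot. All but at most $\sqrt t$ of the first $t$ rounds finish a slot. Let $m_t$ be the least slot from which nothing is shown in the first $t$ rounds. Then $m_t\to\infty$.

Choose the colours independently at random. With probability $1-\beta$ let $c_i=1$, and otherwise let $c_i$ be uniform on $\{2,\dots,2i\}$. By the strong law of large numbers, $K_c\in\mathcal C_{\alpha,\beta}$ almost surely. Also,
$$\Pr[c_i=a]\le 1-\beta+1/i\qquad\text{for all } i \text{ and } a. \tag{3}$$

Suppose round $t$ finishes a slot. Condition on the colours of the slots finished so far. This determines $x_1,\dots,x_t$, and hence $z_t=(i,a,b)$.

- If slot $i$ is finished, then $z_t$ is an error, because every string of $K_c$ in that slot has been shown and $z_t$ has not.
- Otherwise $i\ge m_t$, and $c_i$ is independent of the conditioning. By (3), $z_t$ is an error with probability at least $\beta-1/m_t$.

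Summing over the rounds that finish a slot gives
$$\mathbb E[e_t]\ \ge\ \beta t-\sqrt t-\sum_{s\le t}\frac1{m_s}\ =\ \beta t-o(t).$$
Fatou's lemma, applied to the nonnegative variables $1-e_t/t$, now gives
$$\mathbb E[1-R]=\mathbb E\Big[\liminf_{t\to\infty}\Big(1-\frac{e_t}{t}\Big)\Big]\le\liminf_{t\to\infty}\mathbb E\Big[1-\frac{e_t}{t}\Big]\le1-\beta .$$
So $\mathbb E[R]\ge\beta$, and $R\ge\beta$ with positive probability. Since $K_c\in\mathcal C_{\alpha,\beta}$ almost surely, some run on $\mathcal C_{\alpha,\beta}$ has $R\ge\beta$. ∎

This completes the proof of Theorem 1, and with it the hierarchy theorem.

## 4. Further consequences

**Randomized generators.** The random run in (c) does not depend on the generator. If the generator depends measurably on an independent random seed, then $\mathbb E_c[R]\ge\beta$ for each seed. By Fubini's theorem, some fixed language in $\mathcal C_{\alpha,\beta}$, shown in a fixed order, forces expected rate at least $\beta$.

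The remaining three theorems of [PWZ] concern the endpoints of the hierarchy. They already have short proofs (for the first, see also [LRT]). For completeness we derive them from the adversary in (b).

**Rate zero is more permissive than finitely many errors** [PWZ, Theorem 1.1]. By (a), $\mathcal C_{\alpha,0}$ is $0$-generatable, even without repetitions and with lower density $\alpha$. We show that every generator makes infinitely many errors on some run.

Modify the adversary in (b) as follows. On reaching slot $2^j$, it *spoils* that slot if some earlier output lies in it and fewer than $\sqrt j$ slots have been spoiled so far. A spoiled slot gets a colour that no earlier output has. Other special slots still get colour 1. At most $\sqrt t+1$ of the first $t$ special slots are spoiled, so $K_c\in\mathcal C_{\alpha,0}$.

Every spoiled slot contains an error, so we are done if infinitely many slots are spoiled. Otherwise the condition involving $\sqrt j$ holds for all large $j$, so only finitely many special slots receive an output before they are reached. Once these have been passed, every round that finishes a slot is an error. Its output lies either in a finished slot or in a later non-special slot, whose colour will be chosen to avoid it. ∎

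**Hallucination need not increase breadth** [PWZ, Theorem 1.4]. Take $\alpha=0$ and keep only the colourings in which every special slot has colour 1. By (2), our generator makes no errors on this collection. The adversary in (b) stays inside it, so every generator, whatever its rate, has a run with upper density 0. ∎

**A collection on which every output can be an error** [PWZ, Theorem 1.3]. Use no double or special slots, and allow all colourings. The adversary in (b) then ensures that no string of $K_c$ is ever output. This is essentially the diagonal argument of [PWZ], which follows [HKMV]. ∎
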